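# $B\to X_s\gamma$ bounds on third-generation four-quark operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop $b\to s\gamma$ and $b\to sg$ amplitudes induced by the four-quark operators $Q^{(1)}_{tb}$ and $Q^{(8)}_{tb}$ of the Standard Model effective field theory. The result is given in closed form, exactly in $M_W/m_t$, and its leading QCD logarithms are resummed. The measured $B\to X_s\gamma$ rate then requires $C^{(8)}_{tb}\in[-15,10]/\mathrm{TeV}^2$ at 95% confidence level. This interval is twelve times narrower than the dijet limit obtained for the same scales. It arises at linear order in the Wilson coefficient and does not depend on the flavor alignment of the quark doublets.

## 1 Introduction

Heavy particles that couple mainly to third-generation quarks are hard to find at a proton collider. In the Standard Model effective field theory (SMEFT) [1,2], this shows up as weak limits on the ten current-current operators built from four such quarks. The five operators without a right-handed bottom quark have been studied extensively in top-quark production [3–5] and at the $Z$ pole [6–8]. Much less is known about the other five.

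Freiheit and Haisch [9] recently constrained all ten operators with dijet angular distributions, including renormalization group (RG) logarithms up to two loops. In their compilation, dijets give the best limit on four coefficients. By far the weakest of these is

$$C^{(8)}_{tb}\in[-130,170]/\mathrm{TeV}^2 . \tag{1.1}$$

The same operator has been studied in $t\bar tb\bar b$ production [10,11], where the sensitivity comes mostly from terms quadratic in the coefficient. Such terms are formally of the same order as omitted dimension-eight effects.

We show that $B\to X_s\gamma$ improves (1.1) by an order of magnitude using linear terms alone. The operator enters at two loops and needs a bottom-quark chirality flip. The flip costs nothing, because the Standard Model (SM) amplitude needs one too. Two logarithmically enhanced effects add constructively: a double logarithm from mixing through scalar four-quark operators, and a single logarithm from an induced right-handed $Wtb$ coupling.

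Several ingredients are known. The one-loop anomalous dimensions are those of [12,13], so numerical RG analyses such as [14–16] contain the first effect implicitly. Similar double logarithms occur in the electron dipole moment [17]. The sensitivity of $b\to s\gamma$ to a right-handed $Wtb$ vertex was established in [18–20]. The closest two-loop matching calculation is [7], which treats the other five operators and other observables. What we add is the complete two-loop amplitude for $Q^{(1,8)}_{tb}$, its analytic resummation and the resulting limit. We are not aware of an earlier calculation of this amplitude.

Section 2 fixes the conventions, Section 3 derives the amplitude, and Section 4 compares it with data. Section 5 concludes. Appendix A contains the resummation and Appendix B a comparison with other limits. All of our numerical results follow by hand from the formulas given.

## 2 Theoretical framework

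We add $\sum_i C_iQ_i$ to the SM Lagrangian, with dimensionful coefficients $C_i$. The operators of interest are

$$Q^{(1)}_{tb}=(\bar t\gamma_\mu P_Rt)(\bar b\gamma^\mu P_Rb),\qquad Q^{(8)}_{tb}=(\bar t\gamma_\mu T^AP_Rt)(\bar b\gamma^\mu T^AP_Rb). \tag{2.1}$$

They contain only weak singlets, which we take to be mass eigenstates. No choice between up and down alignment therefore arises. Replacing $t_R$ by the third-generation doublet gives $Q^{(1,8)}_{Qb}$. Two color combinations will appear,

$$C_S=C^{(1)}_{tb}+\tfrac43C^{(8)}_{tb},\qquad C_O=C^{(1)}_{tb}-\tfrac16C^{(8)}_{tb}. \tag{2.2}$$

With $\lambda_t=V_{ts}^*V_{tb}$ and $D_\mu=\partial_\mu+ieQA_\mu+ig_sT^AG^A_\mu$, the dipole coefficients are defined by

$$\mathcal L=\frac{4G_F}{\sqrt2}\lambda_t\frac{m_b}{16\pi^2}\,\bar s\,\sigma^{\mu\nu}\left(C_7\,eF_{\mu\nu}+C_8\,g_sG^A_{\mu\nu}T^A\right)P_R\,b . \tag{2.3}$$

We write $\Delta C_{7,8}$ for the shifts of the effective coefficients, which include the one-loop matrix elements of the four-quark operators present below the weak scale. We set $m_s=0$, work to first order in $m_b$, and abbreviate $m=m_t$ and $M=M_W$.

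We use $\overline{\rm MS}$ subtraction in $d=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$. The contributing diagrams contain no Dirac trace. One evanescent operator occurs. We define it as the difference between the $\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}$ operator and its four-dimensional Fierz transform (see [21] for a general discussion).

## 3 Anatomy of $b\to s\gamma$ constraints

A two-loop $b\to s$ diagram with one insertion of (2.1) contains exactly one $W$ or charged Goldstone boson, which ends on the strange quark. If two legs of the operator are contracted with each other, the loop is the expectation value of a chiral current in the external field. It is proportional to $D^\nu F_{\mu\nu}$ and vanishes for a real photon or gluon.

A single topology remains. The incoming $b_R$ enters the operator, and the bottom quark that leaves it absorbs the charged boson. It becomes a top quark and returns to the operator. We call these two lines the inner lines. An outer top line then runs from the operator to the vertex where the boson and the strange quark are emitted.

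We evaluate this diagram in a constant background field [22], absorbing the gauge coupling into $F_{\mu\nu}$ and writing $\Phi=\frac12\sigma^{\mu\nu}F_{\mu\nu}$. After a straight Wilson line is removed, a quark of charge $e_i$ has the propagator $iS_i$, with

$$S_i(k)=\frac{\not k+m_i}{k^2-m_i^2}+\frac{e_i}{2}\frac{\{\not k+m_i,\Phi\}}{(k^2-m_i^2)^2}+O(F^2). \tag{3.1}$$

Successive kernels along a line of charge $e_i$ compose as

$$X\star Y=XY-\frac i2e_iF_{\mu\nu}\,\frac{\partial X}{\partial q_\mu}\frac{\partial Y}{\partial q_\nu}. \tag{3.2}$$

Let $e_t$ and $e_b$ be the charges of the inner lines, $e_W=e_t-e_b$ that of the boson, and $e_s$ that of the external quarks. The outer top line has charge $e_s+e_W$. A term $p^2$ in the external momentum stands for $(iD)^2=(i\!\not\!\!D)^2+e_s\Phi$, so the strange-quark equation of motion turns it into $e_s\Phi$.

We first treat Goldstone exchange in background Feynman gauge. Its vertices are $\Gamma=V_{tb}(y_tP_L-y_bP_R)$ and $\Gamma'=V_{ts}^*y_tP_R$. Define

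$$D=\frac1{q^2-m^2},\qquad \Delta=\frac1{q^2-M^2},\qquad \int_q=\frac{\mu^{2\epsilon}}{\Gamma(1+\epsilon)}\int\frac{d^dq}{i\pi^{d/2}} .$$

Leaving color aside, the diagram is

$$\mathcal L_{\rm eff}=\frac{C}{(16\pi^2)^2}\,\bar s\int_q\Gamma'S_t(p+q)\,\gamma_\mu\,(J\star\Delta)\,\gamma^\mu P_R\,b,\qquad J=P_R\int_kS_t(k+q)\,\Gamma\,S_b(k)P_L . \tag{3.3}$$

If $I$ is the coefficient of $\lambda_ty_t^2m_b\Phi P_R$ in the $q$ integral, comparison with (2.3) gives a dipole coefficient $m^2CI/(32\pi^2)$.

The inner loop has denominators $d_t=(k+q)^2-m^2$ and $d_b=k^2-m_b^2$. We need

$$B=\int_k\frac1{d_td_b},\qquad T=\frac{\partial B}{\partial m^2},\qquad U=\frac{\partial B}{\partial m_b^2},\qquad B'=\frac{\partial B}{\partial q^2}.$$

The mass $m_b$ matters only as the infrared regulator of $U$. Feynman parameters give

$$\int_k\frac{k^\mu}{d_t^2d_b}=-q^\mu(T+B'),\qquad \int_k\frac{k^\mu}{d_td_b^2}=q^\mu B'.$$

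The $y_t$ vertex selects the mass term of $S_b$, and the $y_b$ vertex that of $S_t$. Since $y_tm_b=y_bm$, the two combine into

$$J=V_{tb}\,y_tm_b\left[\not q\,B+e_t\,\Phi\!\not q\;T+e_b\not q\,\Phi\,U-e_W\check q\,B'\right]P_L , \tag{3.4}$$

where $\check q=\frac12[\not q,\Phi]=-iF_{\mu\nu}\gamma^\mu q^\nu$. The star product multiplies the bracket by $\Delta$ and adds $-e_W\check qB\Delta^2$.

For the outer loop, $\gamma_\mu\Phi\gamma^\mu=(d-4)\Phi$ gives the following angular averages, in units of $\frac{d-2}{d}q^2\Phi$:

$$\begin{aligned}
\not q\gamma_\mu\Phi\!\not q\gamma^\mu&\to8-d, &\qquad \not q\gamma_\mu\!\not q\,\Phi\gamma^\mu&\to4-d,\\
\not q\gamma_\mu\check q\gamma^\mu&\to-2, & \tfrac12\{\not q,\Phi\}\gamma_\mu\!\not q\gamma^\mu&\to2-d .
\end{aligned} \tag{3.5}$$

The coefficient of $p^2$ in the average of $(\not p+\not q)\!\not q/[(p+q)^2-m^2]$ is $q^2[(2-d)D^2+4m^2D^3]/d$.

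The terms proportional to $e_W$ then sum to

$$\frac{d-2}{d}\,q^2\left[2D\Delta B'+2D\Delta^2B-(d-2)D^2\Delta B\right].$$

We remove $B'$ with the identity $\int_qq^2\,\partial f/\partial q^2=-\frac d2\int_qf$, applied to $f=D\Delta B$. The Goldstone contribution becomes

$$\begin{aligned}
I_G=\frac{d-2}{d}\int_q\Big\{&(8-d)\,e_t\,q^2D\Delta\,T+(4-d)\,e_b\,q^2D\Delta\,U-4e_s\,m^2q^2D^3\Delta\,B\\
&+e_WB\left[(4-d)(D\Delta+q^2D^2\Delta)+4M^2D\Delta^2\right]\Big\}.
\end{aligned} \tag{3.6}$$

There are three subdivergences. To describe their subtraction, set $\ell=\ln(\mu^2/m^2)$, $N=e^{\epsilon\ell}$ and $N_b=(\mu^2/m_b^2)^\epsilon$.

1. The inner loop renormalizes $Q_{Hud}$. Its counterterm amounts to the replacement $(d-2)B\to(d-2)B-2/\epsilon\equiv2\bar B$.

2. Cutting the bottom line leaves the subgraph $\frac{d-2}{d}\int_qq^2\Delta D^2$, which renormalizes $Q_{qd,2333}$. Its pole is $1/(2\epsilon)$. Closing the bottom line gives a factor $(4-d)e_bN_b/\epsilon$.

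3. Cutting the inner top line leaves a subgraph that renormalizes $Q_{quqd}$ and the evanescent operator. Its pole is $(4\cdot1\otimes1-\sigma_{\alpha\beta}\otimes\sigma^{\alpha\beta})/(4\epsilon)$. Closing the top line inserts $e_t\Phi N/\epsilon$, and $\sigma_{\alpha\beta}\Phi\sigma^{\alpha\beta}=[(d-4)^2-d]\Phi$.

We evaluate (3.6) first at $M=0$, where $q^2\Delta=1$. The Euclidean vacuum integral with two lines of unit mass, of powers $a$ and $b$, and one massless line of power $c$ is [23]

$$\frac{\Gamma(\frac d2-c)\,\Gamma(a+c-\frac d2)\,\Gamma(b+c-\frac d2)\,\Gamma(a+b+c-d)}{\Gamma(a)\Gamma(b)\Gamma(\frac d2)\,\Gamma(a+b+2c-d)},$$

for the measure $d^dk/\pi^{d/2}$ per loop. It yields

$$\int_qDT=\int_qD^2B=\frac{N^2}{2\epsilon^2(1-\epsilon)},\qquad m^2\!\int_qD^3B=-\frac{N^2(1+\epsilon)}{2\epsilon(1-\epsilon)(1+2\epsilon)} . \tag{3.7}$$

The other two integrals are multiplied by $4-d$, so their poles suffice:

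$$\int_qDU=\frac{N_b^2(1+\epsilon)}{2\epsilon^2}+O(1),\qquad \int_qD\Delta B=\int_qD^2B+\frac1\epsilon+O(1). \tag{3.8}$$

The first follows from (3.7), because the ultraviolet poles depend only on the mass of the doubled line. The second follows from $D\Delta=D^2-m^2D^2\Delta$. Inserting these results gives Table 1.

| Charge | Two-loop graph | Counterterm graph | Finite part |
|---|---|---|---|
| $e_t$ | $\frac{N^2}{\epsilon^2}\left(1+\epsilon+\frac{\epsilon^2}2\right)$ | $-\frac N{\epsilon^2}\left(2-\frac\epsilon2-\epsilon^2\right)$ | $\ell^2+\frac52\ell+\frac32$ |
| $e_b$ | $\frac{N_b^2}{2\epsilon}\left(1+\frac\epsilon2\right)$ | $-\frac{N_b}\epsilon$ | $\frac14$ |
| $e_W$ | $\frac{N^2}\epsilon\left(1+\frac{3\epsilon}2\right)$ | $-\frac{2N}\epsilon(1+\epsilon)$ | $-\frac12$ |
| $e_s$ | $\frac{N^2}\epsilon\left(1-\frac\epsilon2\right)$ | $-\frac N\epsilon\left(1+\frac\epsilon2\right)$ | $\ell-1$ |

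*Table 1: Contributions to $I_G$ at $M=0$. The remaining poles contain no logarithms and are removed by the dipole counterterm.*

The dependence on $M$ involves only the first subdivergence, so it can be computed in four dimensions once $B$ is replaced by $\bar B$. Using $q^2\Delta=1+M^2\Delta$ in (3.6),

$$I_G(M)-I_G(0)=-2K,\qquad K=M^2\!\int_q\left[\bar B\left(e_sm^2D^3\Delta-e_WD\Delta^2\right)-e_tD\Delta\,T\right]. \tag{3.9}$$

For $W$ exchange, chirality selects the mass term of all three quark propagators. The boson propagator is $-i(g_{\rho\sigma}\Delta+2ie_WF_{\rho\sigma}\Delta^2)$, where $\rho$ belongs to the inner vertex. The inner loop is proportional to

$$J^\rho=m\,m_b\left[\gamma^\rho B+e_t\Phi\gamma^\rho T+e_b\gamma^\rho\Phi U\right]P_L . \tag{3.10}$$

Contraction with the operator's Dirac matrices turns the bracket into $-2[\gamma^\rho\bar B-e_t\gamma^\rho\Phi T-e_b\Phi\gamma^\rho U]$.

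The $U$ term and the field-dependent part of the outer top line drop out, since $\gamma_\rho\Phi\gamma^\rho=0$. The $p^2$ term of the outer denominator is $m^2D^3$, and $2iF_{\rho\sigma}\gamma^\sigma\gamma^\rho=-4\Phi$. With $g^2m^2=2y_t^2M^2$, one finds $I_W=8K$. The full result is therefore

$$I=I_G(0)+6K .$$

In terms of $u=-q^2/m^2$, the measure is $m^4u\,du$ and

$$\bar B=\ell+1-\frac{1+u}{u}\ln(1+u),\qquad m^2T=-\frac{\ln(1+u)}u .$$

With $w=M^2/m^2$, the integrals in $K$ reduce to logarithms and the three functions

$$\begin{aligned}
a_1&=\int_0^\infty\!\frac{u\,du}{(1+u)^3(u+w)}=\frac{1-w^2+2w\ln w}{2(1-w)^3},\\
a_2&=\int_0^\infty\!\frac{u\,du}{(1+u)(u+w)^2}=\frac{w-1-\ln w}{(1-w)^2},\\
a_3&=\int_0^\infty\!\frac{\ln(1+u)\,du}{(1+u)(u+w)}=\frac{{\rm Li}_2(1-w)}{1-w}.
\end{aligned}$$

Thus $I=e_tf_t+e_bf_b+e_Wf_W+e_sf_s$, where

$$\begin{aligned}
f_t&=\ell^2+\tfrac52\ell+\tfrac32+6wa_3,\qquad f_b=\tfrac14,\\
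f_W&=-\tfrac12+6w\left[(\ell+1)a_2+\frac{\ln w}{1-w}\right],\\
f_s&=\ell-1+6w\left[(\ell+1)a_1-\frac{a_3-1}{1-w}\right].
\end{aligned} \tag{3.11}$$

It remains to restore color. For the photon, $T^AT^A=4/3$ gives the overall factor $C_S$. For the gluon one has $e_W=0$. Emission from the inner lines carries $C_O$, because $T^AT^BT^A=-T^B/6$, while $f_s$ carries $C_S$. The complete two-loop result is

$$\boxed{\begin{aligned}
\Delta C_7&=\frac{m^2}{32\pi^2}\,C_S\left[\tfrac23f_t-\tfrac13f_b+f_W-\tfrac13f_s\right],\\
\Delta C_8&=\frac{m^2}{32\pi^2}\left[C_O\,(f_t+f_b)+C_S\,f_s\right].
\end{aligned}} \tag{3.12}$$

For $m=163$ GeV and $M=80.37$ GeV this reads

$$\begin{aligned}
\Delta C_7&=\frac{m^2}{32\pi^2}\,C_S\left[\tfrac23\ell^2+g_7\ell-\tfrac13\ell+1.03\right],\\
\Delta C_8&=\frac{m^2}{32\pi^2}\left[C_O\left(\ell^2+\tfrac52\ell+3.66\right)+C_S\left(g_8\ell-1.17\right)\right],
\end{aligned} \tag{3.13}$$

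where, with $x=1/w$,

$$\begin{aligned}
g_7&=\tfrac53+6w\left(a_2-\tfrac13a_1\right)=\frac{5x^2-31x+20}{3(x-1)^2}+\frac{2x(3x-2)}{(x-1)^3}\ln x=3.198,\\
g_8&=1+6wa_1=\frac{x^2+x+4}{(x-1)^2}-\frac{6x\ln x}{(x-1)^3}=1.426 .
\end{aligned} \tag{3.14}$$

The result passes four checks.

- All nonlocal poles and all logarithms of $m_b$ cancel in Table 1.
- The bracket in (3.4) equals the star product of the bracket in (3.10) with $q_\rho$, as the charged-current Ward identity requires.
- The mixing into $Q_{Hud}$ [12] generates a right-handed $Wtb$ coupling $v_R=-m\,m_bC_S\ell/(8\pi^2)$, normalized to the left-handed one. Its known effect [18,19] is $\Delta C_{7,8}=-v_R\,m\,g_{7,8}/(4m_b)$, with exactly the functions (3.14). This tests the sign, normalization and mass dependence.
- The double logarithms agree with the iterated one-loop RG equations in Appendix A.

The mass-independent single logarithms should also follow from the two-loop SMEFT anomalous dimensions [24]. We have not made that comparison.

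## 4 Phenomenology

For photon energies above 1.6 GeV, the branching ratio is

$$10^4\,\mathcal B(B\to X_s\gamma)=3.40\pm0.17-8.22\,\delta,\qquad \delta=\Delta C_7+0.242\,\Delta C_8 . \tag{4.1}$$

The SM value is from [25]. The linear coefficients are from [26] and refer to a matching scale of 160 GeV, which we identify with $m$. The experimental average is $10^4\,\mathcal B=3.49\pm0.19$ [27]. Adding the errors in quadrature and requiring $\Delta\chi^2<3.84$ gives, at 95% confidence level (CL),

$$-0.0717<\delta<0.0498 . \tag{4.2}$$

Following [9], we switch on a coefficient at $\Lambda=10$ TeV and quote its value at $\mu_v=250$ GeV. At fixed order one sets $\mu=\Lambda$ in (3.13), so that $\ell=8.23$. This gives $\delta=7.8\cdot10^{-3}\,{\rm TeV}^2\,C^{(8)}_{tb}(\Lambda)$.

QCD running reduces this value by about 30% and must be included. Appendix A resums the leading QCD logarithms that multiply the $\ell^2$ terms and the $g_{7,8}\ell$ terms. We add the rest of (3.13) at fixed order. Table 2 shows the outcome for $\alpha_s(m)=0.108$.

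| $\Lambda$ | Coefficient | Double logarithm | $Wtb$ logarithm | Rest | $10^3\,\delta/C(\Lambda)$ | Range of $C(\mu_v)$ |
|---|---|---|---|---|---|---|
| 10 TeV | $C^{(8)}_{tb}$ | 36.1 | 31.8 | $-3.6$ | 5.40 | $[-15,10]$ |
| 10 TeV | $C^{(1)}_{tb}$ | 34.9 | 17.6 | 3.9 | 4.74 | $[-15,11]$ |
| 2 TeV | $C^{(8)}_{tb}$ | 15.8 | 20.8 | $-1.9$ | 2.91 | $[-26,18]$ |
| 2 TeV | $C^{(1)}_{tb}$ | 15.7 | 12.9 | 3.0 | 2.66 | $[-27,19]$ |

*Table 2: The three contributions to $\delta/C(\Lambda)$ in units of $m^2/(32\pi^2)=8.41\cdot10^{-5}\,{\rm TeV}^2$, their sum in ${\rm TeV}^2$, and the individual 95% CL ranges in $1/{\rm TeV}^2$.*

The first row gives $C^{(8)}_{tb}(\Lambda)\in[-13.3,9.2]/{\rm TeV}^2$. Running to $\mu_v$ multiplies the coefficient by 1.117, so that

$$\boxed{C^{(8)}_{tb}(250\,{\rm GeV})\in[-15,\,10]/{\rm TeV}^2\qquad(95\%\ {\rm CL}).} \tag{4.3}$$

The width of this interval is $25/{\rm TeV}^2$, compared with $300/{\rm TeV}^2$ for (1.1). The double logarithm alone would supply only 56% of the sensitivity. The terms that cannot be obtained from one-loop results amount to 6%.

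We have omitted higher-order Yukawa and electroweak logarithms, penguin mixing and subleading QCD corrections. We estimate their combined effect on the slopes in Table 2 at about 15%. This estimate is not included in the intervals, whose endpoints would move by the same fraction.

Three qualifications apply. First, the endpoints of (4.3) correspond to $|C|\Lambda^2\sim10^3$, which no perturbative model at 10 TeV can produce. We use this scale to allow a direct comparison with [9]. For $\Lambda=2$ TeV the endpoints have $|C|\Lambda^2\lesssim100$, and the interval is still more than six times narrower than (1.1). A contact description of dijets with masses above 2.4 TeV does not apply at such a scale. Here the dimension-eight corrections are suppressed by $m_t^2/\Lambda^2$.

Second, an individual limit sets all other coefficients to zero at $\Lambda$, in the scheme of Section 2. A specific model can generate $Q_{quqd}$ and $Q_{Hud}$ at one loop, and these threshold terms would change the single logarithms.

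Third, (4.2) constrains one linear combination. The operators $Q^{(1,8)}_{Qb}$ produce the same double logarithm in $\Delta C_7$, even when the doublet is aligned with the bottom quark. Keeping only the resummed double logarithms for them, we find for $\Lambda=10$ TeV

$$\frac{10^3\,\delta}{{\rm TeV}^2}=6.35\,C^{(1)}_{tb}+5.24\,C^{(8)}_{tb}+3.0\left(C^{(1)}_{Qb}+\tfrac43C^{(8)}_{Qb}\right), \tag{4.4}$$

with all coefficients evaluated at $\mu_v$.

To gauge possible cancellations, let the other three coefficients in (4.4) take their least favorable values within the published ranges. In units of $1/{\rm TeV}^2$ these are $C^{(1)}_{tb}\in[-4.1,16]$ [6], $C^{(1)}_{Qb}\in[-6.2,6.2]$ and $C^{(8)}_{Qb}\in[-9.3,9.4]$ [9]. Then $C^{(8)}_{tb}\in[-44,25]/{\rm TeV}^2$, still four times narrower than (1.1). This is an envelope of separate intervals, not a global fit.

## 5 Conclusions

We have derived the complete two-loop contribution of $Q^{(1)}_{tb}$ and $Q^{(8)}_{tb}$ to the $b\to s$ dipole coefficients. The amplitude (3.12) is exact in $M_W/m_t$ and contains a single dilogarithm. After QCD resummation, $B\to X_s\gamma$ narrows the dijet interval for $C^{(8)}_{tb}$ by a factor of twelve. To our knowledge, (4.3) is the strongest limit on this coefficient at linear order in the SMEFT expansion.

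The method does not improve the nominal dijet limits on $C_{bb}$, $C^{(1)}_{Qb}$ or $C^{(8)}_{Qb}$. For the last of these it comes within a factor of two without using quadratic terms. The constraint (4.4) is complementary to those from dijets and the $Z$ pole and can be added directly to global fits.

## A Resummation of QCD logarithms

Let a dot denote $16\pi^2\,d/d\ln\mu$. Without penguin mixing, the combinations

$$C_+=C^{(1)}_{tb}+\tfrac13C^{(8)}_{tb},\qquad C_-=C^{(1)}_{tb}-\tfrac23C^{(8)}_{tb}$$

run multiplicatively, and $C_S=2C_+-C_-$. In the basis with a diagonal down-type Yukawa matrix, define

$$A^{(a)}_\pm=\tfrac12\left(C^{(a)}_{quqd,2333}\mp C^{(a)}_{quqd,3323}\right),\qquad X_\pm=\begin{pmatrix}A^{(1)}_\pm+\frac43A^{(8)}_\pm\\ A^{(1)}_\pm-\frac16A^{(8)}_\pm\end{pmatrix}.$$

For $V_{tb}\simeq1$, the anomalous dimensions of [12,13] become

$$\dot C_\pm=g_s^2\gamma_\pm C_\pm,\qquad \dot X_\pm=g_s^2\Gamma_\pm X_\pm-4y_ty_bV_{ts}^*\,n_\pm C_\pm,\qquad \dot C_{Hud,33}=4y_ty_bC_S . \tag{A.1}$$

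Here $\gamma_+=4$, $\gamma_-=-8$, $n_+=(2,\frac12)^T$, $n_-=(-1,\frac12)^T$, and

$$\Gamma_+=\frac19\begin{pmatrix}112&-160\\16&-100\end{pmatrix},\qquad \Gamma_-=-\frac19\begin{pmatrix}16&32\\40&188\end{pmatrix}. \tag{A.2}$$

The eigenvalues are $\frac23(1\pm\sqrt{241})$ and $\frac23(-17\pm\sqrt{241})$, respectively. With $v$ the Higgs vacuum expectation value, the dipoles obey [13,28]

$$\frac{d}{d\ln\mu}\begin{pmatrix}\Delta C_7\\ \Delta C_8\end{pmatrix}=\frac{\alpha_s}{4\pi}\begin{pmatrix}\frac{32}3&-\frac{32}9\\0&\frac{28}3\end{pmatrix}\begin{pmatrix}\Delta C_7\\ \Delta C_8\end{pmatrix}-\frac{v^2y_t}{2y_bV_{ts}^*}\begin{pmatrix}\frac23&0\\0&1\end{pmatrix}(X_++X_-). \tag{A.3}$$

Integrating (A.1) and (A.3) at $\alpha_s=0$ reproduces the $\ell^2$ terms of (3.13).

To include QCD, introduce

$$z=\frac{\alpha_s(m)}{\alpha_s(\mu)}=1+\frac{7\alpha_s(m)}{2\pi}\ln\frac\mu m,\qquad Z=z(\Lambda),\qquad \phi(n)=\frac{Z^n-1}{n}.$$

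A mode with anomalous dimension $\gamma$ scales as $z^{\gamma/14}$. The product $y_ty_b$ scales as $z^{-8/7}$, and $y_t/y_b$ is constant.

Let $c=\gamma_\pm/14$, let $14r$ be an eigenvalue of $\Gamma_\pm$, and set $\eta_7=16/21$ and $\eta_8=2/3$. Relative to fixed order, the two-step mixing through this mode is multiplied by

$$\begin{aligned}
E_j&=\frac2{(Z-1)^2}\int_1^Z\!dz_1\int_1^{z_1}\!dz_2\;z_2^{-\eta_j}\left(\frac{z_2}{z_1}\right)^{r}z_1^{-8/7}\left(\frac{z_1}Z\right)^{c}\\
&=\frac{2Z^{-c}}{(Z-1)^2}\,\frac{\phi(c-\eta_j+\frac67)-\phi(c-r-\frac17)}{1+r-\eta_j}.
\end{aligned} \tag{A.4}$$

Decompose $n_\pm$ into eigenvectors $(\xi_1,\xi_2)^T$ of $\Gamma_\pm$. The resummed double logarithms are then $\Delta C_j=\frac{m^2\ell^2}{32\pi^2}(k_j^+C_++k_j^-C_-)$, with $C_\pm$ taken at $\Lambda$ and

$$k_7=\sum_{\rm modes}\left[\tfrac23\xi_1E_7+\tfrac83\xi_2(E_8-E_7)\right],\qquad k_8=\sum_{\rm modes}\xi_2E_8 . \tag{A.5}$$

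For $Q^{(1,8)}_{Qb}$, only $C^{(1)}_{quqd,2333}$ is sourced among these coefficients [12]. One replaces $C_\pm$ by $C^{(1)}_{Qb}+\frac43C^{(8)}_{Qb}$ and sets $\gamma_\pm=-16$ and $n_\pm=(\frac12,\frac12)^T$. Table 3 lists both cases.

| Sector | Eigenvalue | $(\xi_1,\xi_2)$ for $tb$ | $(E_7,E_8)$ for $tb$ | $(\xi_1,\xi_2)$ for $Qb$ | $(E_7,E_8)$ for $Qb$ |
|---|---|---|---|---|---|
| $+$ | 11.02 | (1.709, 0.137) | (0.570, 0.578) | (0.105, 0.008) | (0.698, 0.707) |
| $+$ | −9.68 | (0.291, 0.363) | (0.694, 0.703) | (0.395, 0.492) | (0.842, 0.852) |
| $-$ | −0.98 | (−1.048, 0.234) | (0.716, 0.725) | (0.395, −0.088) | (0.776, 0.786) |
| $-$ | −21.68 | (0.048, 0.266) | (0.876, 0.887) | (0.105, 0.588) | (0.947, 0.958) |

*Table 3: Ingredients of (A.5) for $\Lambda=10$ TeV, where $Z=1.495$.*

The resulting values of $(k_7,k_8)$ are $(0.337,0.740)$ for $C^{(1)}_{tb}$, $(0.571,-0.159)$ for $C^{(8)}_{tb}$, and $(0.570,0.919)$ for $C^{(1)}_{Qb}+\frac43C^{(8)}_{Qb}$.

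The operator $Q_{Hud}$ has no QCD anomalous dimension. In the terms $g_{7,8}\ell$ one therefore replaces

$$C_S\to2h_+C_+-h_-C_-,\qquad h_\pm=\frac{Z^{-c}\,\phi(c-\frac17)}{Z-1}. \tag{A.6}$$

For $\Lambda=10$ TeV one has $h_+=0.745$ and $h_-=0.888$, so that $C_S\to0.602\,C^{(1)}_{tb}+1.089\,C^{(8)}_{tb}$.

Finally, running from 10 TeV to $\mu_v$ multiplies $C_+$ by 0.904 and $C_-$ by 1.223. It multiplies $C^{(1)}_{Qb}+\frac43C^{(8)}_{Qb}$ by 1.50 and $C^{(1)}_{Qb}-\frac16C^{(8)}_{Qb}$ by 0.95. These factors lead to (4.3) and (4.4).

## B Comparison of constraints

Table 4 places our limits next to the dijet limits and the other results compiled in [9].

| Coefficient | This work | Dijets [9] | $Z\to b\bar b$ [6] | $gg\to h$ [29] |
|---|---|---|---|---|
| $C^{(8)}_{tb}$ | $[-15,10]$ | $[-130,170]$ | – | – |
| $C^{(1)}_{tb}$ | $[-15,11]$ | $[-310,310]$ | $[-4.1,16]$ | – |
| $C^{(8)}_{Qb}$ | $[-17,12]$ | $[-9.3,9.4]$ | – | $[-880,160]$ |

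*Table 4: 95% CL limits in $1/{\rm TeV}^2$. Our entries are individual limits, and the dijet entries come from a profiled $\chi^2$. Our $C^{(8)}_{Qb}$ entry assumes down alignment and has only resummed double-logarithmic accuracy.*

The $Z$ pole, now known at next-to-leading-logarithmic order [8], remains the better probe of $C^{(1)}_{tb}$. Its sensitivity to the octet is much smaller, because the $Z$ couples to a color-singlet current. An octet at 10 TeV induces only $C^{(1)}_{tb}(\mu_v)=-0.07\,C^{(8)}_{tb}(\Lambda)$.

The $t\bar tb\bar b$ analyses [10,11] are not part of the compilation in [9]. Their nominal reach in $C^{(8)}_{tb}$ is of the same order as (4.3), and we claim no numerical gain over them. The advance relative to them is that (4.3) holds without the quadratic terms on which they rely.

Flavor limits on $Q^{(1,8)}_{Qb}$ have also been obtained numerically in [15,16]. Such limits depend on the alignment of the third-generation doublet and can be stronger than our entry when the doublet is aligned with the top quark. The limit (4.3) has no such dependence.
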